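\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newcommand{\CC}{\textsf{Correlation Clustering}}
\newcommand{\MMD}{\textsf{Min Max Disagreements}}
\newcommand{\MMST}{\textsf{Min Max $s$--$t$ Cut}}
\newcommand{\MMMW}{\textsf{Min Max Multiway Cut}}
\newcommand{\MMM}{\textsf{Min Max Multicut}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dis}{\mathrm{disagree}}
\newcommand{\Cmax}{c_{\max}}

\begin{document}
\pagestyle{plain}

\title{Local Guarantees from Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
{\MMD} asks for a clustering of a weighted graph with $+$ and $-$ edges in which no vertex touches a large weight of misclassified edges. Charikar, Gupta and Schwartz proved that it admits an $O(\sqrt n)$-approximation, by repeatedly cutting an auxiliary graph along thin layers. We give a simpler proof, in which the rounding is a single computation of connected components. Given the LP metric, we join $u$ to $v$ whenever at least $8n\cdot d(u,v)$ vertices are as close to $u$ as $v$ is. The analysis consists of one short counting lemma and one chain of inequalities. The algorithm is deterministic, allows arbitrary non-negative weights, and lowers the ratio from $49\sqrt n$ to $4\sqrt n$.
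\end{abstract}

\section{Introduction}

An instance of {\CC} \cite{BBC} is an undirected graph $G=(V,E)$ on $n$ vertices, with weights $c_e\ge 0$ and a partition $E=E^+\cup E^-$. A clustering is a partition of $V$ into any number of parts. It \emph{misclassifies} a $+$ edge by separating its endpoints, and a $-$ edge by keeping them together. Puleo and Milenkovic \cite{PM} proposed measuring these mistakes at each vertex separately.

\medskip
\noindent{\bf Local Minimization of Disagreements and Graph Cuts:}
Write $\dis_{\mathcal C}(u)$ for the total weight of the edges at $u$ that the clustering $\mathcal C$ misclassifies. The optimum of {\MMD} is
\[
\OPT\triangleq\min_{\mathcal C}\ \max_{u\in V}\ \dis_{\mathcal C}(u).
\]
Taking all edges to be $+$ and requiring given terminals to be separated yields the problems {\MMST}, {\MMMW} and {\MMM}.

The main result of Charikar, Gupta and Schwartz \cite[Theorem 2]{CGS} is an $O(\sqrt n)$-approximation for {\MMD} on general weighted graphs. A recent account \cite{RSDON} still lists this as the best known ratio, and we know of no other proof of it. Kalhan, Makarychev and Zhou \cite{KMZ} treat all $\ell_q$ objectives using random padded decompositions. For the min-max objective their method gives the weaker ratio $O(\sqrt{n\log n})$.

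\medskip
\noindent{\bf Our Results:}
We reprove the main theorem of \cite{CGS}, with a smaller constant.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $4\sqrt n$-approximation algorithm for {\MMD} on general weighted graphs.
\end{theorem}

\noindent As in \cite{CGS}, the guarantee carries over to the cut problems.

\begin{corollary}\label{cor:cuts}
The same holds for {\MMST}, {\MMMW} and {\MMM}.
\end{corollary}

\noindent The only outside fact we use is that linear programs can be solved in polynomial time. Table~\ref{tab:results} compares the three algorithms.

\begin{table}[h]
\caption{{\MMD} on general weighted graphs.}\label{tab:results}
\centering
\begin{tabular}{|l|c|l|}
\hline
{\bf Source} & {\bf Ratio} & {\bf Rounding}\\
\hline
\cite{CGS} & $49\sqrt n$ & repeated layer cuts in an auxiliary metric\\
\cite{KMZ} & $O(\sqrt{n\log n})$ & random padded decomposition\\
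This work & $4\sqrt n$ & connected components\\
\hline
\end{tabular}
\end{table}

\noindent{\bf Approach and Techniques:}
The rounding of \cite{CGS} sorts the edges into three types by their LP length, and builds a second, $0/1$-length metric on the short $+$ edges. It then removes clusters one at a time, each time searching for three consecutive small layers. Its analysis, four lemmas and a corollary, must also follow the vertices that lose edges in several rounds.

We reverse the order of the argument. We do not search for good places to cut. Each vertex names in advance the balls around it that must not be cut, namely those containing many vertices relative to their radius, and we grant all these requests at once. The bound on the cut $+$ edges is then almost immediate, since the $j$th nearest vertex separated from $u$ lies at distance more than $j/(8n)$. What remains is to show that the requests cannot chain together into a wide cluster, and this takes one count. The second metric, the length thresholds, the layers and the rounds all disappear.

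Several ingredients come from earlier work. The LP, and the idea of strengthening it by guessing the heaviest edge misclassified in an optimal solution, are from \cite{CGS}. Their layers also exploit the fact that $n$ vertices cannot crowd many disjoint regions. Paying for $-$ edges through clusters of diameter $1/2$ is standard, and is done in \cite{KMZ}. That paper also uses, as a fallback, the components of the graph of pairs at distance $O(1/n)$, which loses a factor of order $n$. Our rule can be seen as a density-sensitive version of it. Balls holding a number of points proportional to their radius appear in Cartan's lemma \cite{Cartan}, and merging dense neighborhoods is the idea behind DBSCAN \cite{EKSX}. The count in Lemma~\ref{lem:diam} adapts the classical argument bounding the diameter of a graph by its order and minimum degree (see \cite{EPPT}). Our contribution is the rounding rule and the observation that this count suffices to analyze it.

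\medskip
\noindent{\bf Paper Organization:}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} gives the algorithm and proves Theorem~\ref{thm:main}. Appendices~\ref{app:diam} and~\ref{app:cuts} prove Lemma~\ref{lem:diam} and Corollary~\ref{cor:cuts}.

\section{Preliminaries}\label{sec:prelim}

The graph $G$ is simple. A \emph{metric} on $V$ is a symmetric function $d:V\times V\to[0,1]$ that satisfies $d(u,u)=0$ and the triangle inequality. Distinct vertices may be at distance $0$. For $r\ge0$ let $\Ball(u,r)\triangleq\{v\in V: d(u,v)\le r\}$. The fractional disagreement of $u$ is $D(u)\triangleq D^+(u)+D^-(u)$, where
\[
D^+(u)\triangleq\sum_{v:(u,v)\in E^+}c_{u,v}\,d(u,v),
\qquad
D^-(u)\triangleq\sum_{v:(u,v)\in E^-}c_{u,v}\,\bigl(1-d(u,v)\bigr).
\]

\section{Min Max Disagreements on General Weighted Graphs}\label{sec:main}

\noindent{\bf Phase 1 (the metric):}
For a threshold $w\ge0$, consider the following linear program of polynomial size. It is feasible, since $d\equiv0$ is a solution.
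\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad & \max_{u\in V}D(u)\\
\text{s.t.}\quad & d \text{ is a metric on } V,\\
& d(u,v)=0 \quad\text{for all } (u,v)\in E^+ \text{ with } c_{u,v}>w.
\end{aligned}
\end{equation}

\noindent{\bf Phase 2 (the components):}
Call $\Ball(u,r)$ \emph{dense} if
\[
|\Ball(u,r)|\ \ge\ 8nr.
\]
Let $H$ be the graph on $V$ obtained by joining $u$ and $v$ whenever $\Ball(u,d(u,v))$ is dense. The clusters are the connected components of $H$. Algorithm~\ref{alg:main} runs both phases for every relevant threshold.

\begin{algorithm}[h]
\caption{Dense Ball Clustering}\label{alg:main}
\begin{algorithmic}[1]
\FOR{each $w\in\{0\}\cup\{c_e:e\in E\}$}
\STATE compute an optimal solution $d$ of (\ref{eq:lp}).
\STATE join every pair $u\neq v$ with $|\Ball(u,d(u,v))|\ge 8n\cdot d(u,v)$, forming $H$.
\STATE let $\mathcal C_w$ be the set of connected components of $H$.
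\ENDFOR
\STATE return the best of the clusterings $\mathcal C_w$.
\end{algorithmic}
\end{algorithm}

\noindent The analysis needs one lemma, proved in Appendix~\ref{app:diam}.

\begin{lemma}\label{lem:diam}
If $s$ and $t$ lie in the same component of $H$, then $d(s,t)\le 1/2$.
\end{lemma}

\begin{proof}[of Theorem \ref{thm:main}]
Algorithm~\ref{alg:main} is deterministic and runs in polynomial time. Fix a threshold $w$, the corresponding metric $d$, and a vertex $u$. We show that
\begin{equation}\label{eq:vertex}
\dis_{\mathcal C_w}(u)\ \le\ 2\sqrt n\,\bigl(w+D(u)\bigr).
\end{equation}

First consider the $-$ edges. By Lemma~\ref{lem:diam}, a misclassified $-$ edge $(u,v)$ has $1-d(u,v)\ge1/2$. So the misclassified $-$ edges at $u$ weigh at most $2D^-(u)$ in total.

Next, let $(u,v_1),\dots,(u,v_m)$ be the misclassified $+$ edges at $u$, in nondecreasing order of $d(u,v_j)$, and put $a_j\triangleq c_{u,v_j}$. The ball $\Ball(u,d(u,v_j))$ contains $v_1,\dots,v_j$. It is not dense, since otherwise $u$ and $v_j$ would be joined in $H$. Hence
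\[
j\ <\ 8n\cdot d(u,v_j).
\]
In particular $d(u,v_j)>0$, so $a_j\le w$ by the last constraint of (\ref{eq:lp}). Therefore
\[
\Bigl(\sum_{j}a_j\Bigr)^{2}
\le 2\sum_{j}a_j\,(a_1+\dots+a_j)
\le 2w\sum_{j}j\,a_j
\le 16nw\,D^+(u).
\]
Thus $\sum_j a_j\le4\sqrt{nwD^+(u)}\le2\sqrt n\,(w+D^+(u))$. Adding $2D^-(u)$ gives (\ref{eq:vertex}).

Finally, take an optimal clustering, and let $\Cmax$ be the largest weight of an edge it misclassifies, or $0$ if there is none. Then $\Cmax\le\OPT$, and the algorithm tries $w=\Cmax$. For this $w$, the metric that is $0$ within the optimal clusters and $1$ between them is feasible for (\ref{eq:lp}) and has value $\OPT$. So the computed metric has $D(u)\le\OPT$ for all $u$, and (\ref{eq:vertex}) bounds the cost of $\mathcal C_w$ by $4\sqrt n\cdot\OPT$. \qed
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:diam}}\label{app:diam}

\begin{proof}[of Lemma \ref{lem:diam}]
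Assume $s\ne t$. The two endpoints of each edge of $H$ lie in a common dense ball. So there is a sequence of dense balls $B_1,\dots,B_k$ with $s\in B_1$ and $t\in B_k$, in which consecutive balls intersect. Choose one with $k$ as small as possible. Non-consecutive balls are then disjoint, since otherwise we could delete the balls between them. Hence each vertex lies in at most two of the balls, and $\sum_i|B_i|\le2n$.

By density, the radius $r_i$ of $B_i$ is at most $|B_i|/(8n)$. Walking from $s$ to $t$ through one vertex of each intersection $B_i\cap B_{i+1}$ gives
\[
d(s,t)\ \le\ \sum_{i=1}^k2r_i\ \le\ \frac1{4n}\sum_{i=1}^k|B_i|\ \le\ \frac12,
\]
as claimed. \qed
\end{proof}

\section{Proof of Corollary \ref{cor:cuts}}\label{app:cuts}

\begin{proof}[of Corollary \ref{cor:cuts}]
Label every edge $+$, and add to (\ref{eq:lp}) the constraint $d(s,t)=1$ for each pair $s,t$ that must be separated. Run Algorithm~\ref{alg:main}, skipping any threshold for which the program is infeasible. By Lemma~\ref{lem:diam}, each clustering produced separates all the required pairs. The proof of Theorem~\ref{thm:main} applies unchanged, because the $0/1$ metric of an optimal cut satisfies the new constraints. For {\MMST} and {\MMMW}, every part must also contain a terminal. To ensure this, merge all clusters without a terminal into the cluster of one fixed terminal, which cuts no new edge. \qed
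\end{proof}

\end{document}
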